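\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\O{\mathrm{O}}
\def\MU{M\mathrm{U}}
\def\String{\mathrm{String}}
\def\tmf{\mathrm{tmf}}
\def\BP#1{BP\langle #1\rangle}
\def\Einfty{$\mathcal{E}_\infty$ }

\title{Integral closure and Steinberger's splitting at higher heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which complex oriented ring spectra with Noetherian
homotopy can be built in finitely many steps from modules over
the truncated Brown-Peterson spectrum $\BP n$. At every prime
and height, this happens exactly when all the $v_m$ are integral
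over the ideal $(p,v_1,\ldots,v_n)$.

If the $v_m$ lie in the ideal itself, then $n+1$ steps suffice
without any finiteness hypothesis, and this bound is attained.
For an even \Einfty ring spectrum only $v_{n+1}$ needs to be
checked, which gives a version of Steinberger's splitting
theorem at every height. We also give applications to
fp ring spectra and to the Thom spectra $M\O\langle k\rangle$.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Steinberger~\cite[chapter~III]{BMMS}, a single
relation of degree $2p-2$ forces a $p$-local \Einfty ring
spectrum to split into $H\Z$-modules. In the complex oriented
case the relation says that $v_1\in(p)$. Baker~\cite{Baker}
studied the universal $2$-local example $Mj_1$ and its analogues
$Mj_2$ and $Mj_3$, and asked for corresponding splittings into
$k\O$- and $\tmf$-modules. Behind this lies a general question:
which relations in a ring spectrum force it to be assembled from
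modules over a standard connective theory of height~$n$?

We answer this for complex oriented ring spectra $R$ with
Noetherian homotopy. Theorem~\ref{thm:criterion} says that $R$
lies in the thick $\wedge$-ideal generated by $\BP n$ if and only
if every $v_m$ is in the \emph{integral closure} of
$(p,v_1,\ldots,v_n)\pi_*R$. Chromatic height only detects the
radical of this ideal, so it is not the right invariant.
Theorem~\ref{thm:exponent} says that if the $v_m$ lie in the ideal
itself, then every $R$-module is a retract of a spectrum built
from $n+1$ modules over $\BP n$, and that $n+1$ is best possible.
So in this generality a splitting is special to $n=0$, and each
further height costs exactly one extension. The same number occurs
in the Brian\c con-Skoda theorem on integral
closures~\cite[chapter~13]{HuSw}, from which we borrow our
extremal ideal. These results do not decide the splitting questions
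for $Mj_2$ and $Mj_3$ themselves, which are not complex orientable,
or whether $\tmf$ is a summand of $M\String$.

Besides Steinberger's theorem, the closest earlier results we know
are those of W\"urgler~\cite{Wurgler} and Pazhitnov \&
Rudyak~\cite{PR} on ring spectra of characteristic~$2$, and those
of Hovey~\cite{Hovey} and Hahn~\cite{Hahn} on Bousfield classes.
Devalapurkar~\cite{Dev} proposed a conditional approach to higher
splittings. Our methods owe much to Christensen's ghost
lemma~\cite{Christensen}, the $I$-adic towers of Baker \&
Lazarev~\cite{BL}, and Margolis' way of removing Eilenberg-Mac~Lane
summands~\cite{Margolis}. The algebra of Section~\ref{sec:Koszul}
is related to work of Culver~\cite{Culver} and Powell~\cite{Powell}.
An algebraic model for the criterion is the theorem of Bhatt \&
Scholze that $h$-covers of Noetherian schemes are
descendable~\cite[section~11]{BS}, although we do not use it.

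\medskip
\noindent
\textbf{Conventions:}
Everything is localised at a prime $p$. Ring spectra are homotopy
associative and unital. We write $H=H\F_p$ and $R_*=\pi_*R$.

\noindent
\textbf{Notation:}
The elements $v_i\in BP_*\subseteq\MU_*$ are the Araki generators,
with $v_0=p$, and $I_k=(v_0,\ldots,v_{k-1})$ for $k\leqslant\infty$.
We fix $n\geqslant0$ and put $T=\BP n$, regarded as an
$\mathcal{E}_1$ algebra quotient of $\MU$. The fibre of the unit
$S\to T$ is $F$, and $\overline T=\Sigma F$. An element $x$ is
\emph{integral} over an ideal $I$ if
$x^k+a_1x^{k-1}+\cdots+a_k=0$ for some $a_j\in I^j$. Such elements
form an ideal, the integral closure of~$I$.

\section{Nilpotence exponents and the main results}
\label{sec:Statements}

A spectrum $Y$ is \emph{$T$-nilpotent} if it lies in the thick
$\wedge$-ideal generated by $T$. Its \emph{exponent} $\exp_TY$ is
the least $e$ for which $F^{\wedge e}\wedge Y\to Y$ is null.
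Equivalently, it is the least $e$ for which $Y$ is a retract of a
spectrum with an $e$-step filtration by $T$-module spectra. It is
finite exactly when $Y$ is $T$-nilpotent;
see~\cite[section~2]{Mathew}. A module over a ring spectrum $R$
has exponent at most $\exp_TR$.

\begin{lem}\label{lem:formal}
Let $R$ and $Z$ be ring spectra.
\begin{enumerate}
\item[(a)] If the unit of $R$ factors as $S\to Y\to R$, then
$\exp_TR\leqslant\exp_TY$.
\item[(b)] If $\exp_TR\leqslant e$ and $c\in Z_*$ maps to zero
in $T_*Z$, then $c^e$ maps to zero in $R_*Z$. In particular,
if $\exp_TZ\leqslant e$ then $c^e=0$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\exp_TY\leqslant e$ then $F^{\wedge e}\to S\to Y$ is null,
since it factors through $F^{\wedge e}\wedge Y\to Y$. So
$F^{\wedge e}\to R$ is null, and smashing with $R$ and multiplying
gives~(a). In~(b), $c$ lifts to $F\wedge Z$, so $c^e$ lifts to
$F^{\wedge e}\wedge Z$, while $F^{\wedge e}\to R$ is null.
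\end{proof}

By an \emph{oriented ring} we mean a ring spectrum $R$ with $R_*$
graded commutative, together with a homotopy central ring map
$\MU\to R$. Every homotopy commutative complex orientable ring
spectrum is an example, and so is every $\MU$-algebra with
commutative homotopy.

\begin{thm}\label{thm:criterion}
Let $R$ be an oriented ring with $R_*$ Noetherian. Then $R$ is
$\BP n$-nilpotent if and only if every $v_m$ is integral over
$I_{n+1}R_*$. For the `if' part it is enough that $I_\infty R_*$
be finitely generated.
\end{thm}

\begin{thm}\label{thm:exponent}
Let $R$ be any oriented ring with $I_\infty R_*=I_{n+1}R_*$. Then
\[
\exp_{\BP n}R\leqslant n+1.
\]
For every $p$ and $n$, equality holds for some such $R$ whose
homotopy is an evenly graded polynomial ring over $\Z_{(p)}$.
\end{thm}

To obtain a genuine $\MU$-module we will often replace $R$ by
$R'=\MU\wedge R$, oriented by its left factor. This is a ring in
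the homotopy category of $\MU$-modules, and
$R'_*=\MU_*\MU\otimes_{\MU_*}R_*$ is a polynomial ring over $R_*$.
Multiplication $R'\to R$ is a ring map preserving orientations.
As the ideals $I_k$ are invariant, $I_kR'_*$ is the extension of
$I_kR_*$. So the conditions on the $v_m$ in both theorems hold
for $R$ exactly when they hold for $R'$.

We will use two standard constructions. For variables $b$ of even
degrees there is an $\mathcal{E}_2$ algebra $\MU[b]$ over $\MU$
with homotopy $\MU_*[b]$; see~\cite[section~3.4]{Lurie}. By Hahn \&
Wilson~\cite{HW}, the quotient of an even $\mathcal{E}_2$ ring
spectrum by any sequence of elements admits an $\mathcal{E}_1$
algebra structure over it.

\section{Some Koszul algebra}\label{sec:Koszul}

Using the conjugate Milnor generators, $H_*T$ is a free module
over $\F_p[\xi_1,\xi_2,\ldots]$ on the square-free monomials in
odd degree elements $\tau_m$ ($m>n$). When $p=2$ we read
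$\xi_j=\zeta_j^2$ and $\tau_m=\zeta_{m+1}$. Up to signs, the Milnor
primitives $Q_0,\ldots,Q_n$ act as the derivations with
\[
Q_i\xi_j=0,\qquad Q_i\tau_m=\xi_{m-i}^{p^i}.
\]
We call the number of $\tau$'s in a monomial its \emph{length}.
Each $Q_i$ lowers length by~$1$ and preserves the augmentation
ideal. So $H_*\overline T$ is a direct summand of $H_*T$,
compatibly with length and the $Q_i$.

Let $X=\overline T^{\wedge j}$ for some $j\geqslant0$. For
$0\leqslant h\leqslant n+1$ consider the complex
\[
C_h=\F_p[q_h,\ldots,q_n]\otimes H_*X,
\qquad d=\sum_{i=h}^nq_iQ_i.
\]
Its cohomological degree $s$ is the polynomial degree in the $q_i$.
We give $q_i$ the even topological degree $|v_i|$, and the words
`even' and `odd' always refer to topological degree.

\begin{lem}\label{lem:Koszul}
Let $0\leqslant h\leqslant n$.
\begin{enumerate}
\item[(a)] For $s\geqslant1$, $H^s(C_h)$ is concentrated in
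length~$0$, hence is even, and
$q_h\colon H^s(C_h)\to H^{s+1}(C_h)$ is injective.
\item[(b)] If $x\in H^0(C_h)$ and $q_hx=0$ in $H^1(C_h)$, then
$x\in Q_h\cdots Q_nH_*X$.
\end{enumerate}
\end{lem}
\begin{proof}
We use downward induction on $h$, noting that $H^s(C_{n+1})=0$
for $s\geqslant1$. Since $C_{h+1}=C_h/q_h$, there is an exact
sequence
\[
H^s(C_{h+1})\longrightarrow H^s(C_h)
\xrightarrow{\;q_h\;}H^{s+1}(C_h).
\]
The first map lowers length, so it vanishes for $s\geqslant1$.
Therefore $H^s(C_h)$ embeds in the cohomology of $C_h[q_h^{-1}]$.
This complex is a summand of the Koszul complex on the elements
\[
q_h\xi_{m-h}^{p^h}+q_{h+1}\xi_{m-h-1}^{p^{h+1}}+\cdots
+q_n\xi_{m-n}^{p^n}\qquad(m>n),
\]
with one family for each of the $j$ factors. Up to the unit $q_h$,
each of these is monic in a variable $\xi_{m-h}$ which does not
occur in its predecessors. So they form a regular sequence, and
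the Koszul homology has length~$0$. This proves~(a).

For (b), write $q_hx=dy$, where we may take $y$ to be a sum of
terms of positive length. Then $x=Q_hy$ and $Q_iy=0$ for $i>h$.
If $h=n$ we are done. Otherwise $q_{h+1}y=0$ in $H^1(C_{h+1})$
by~(a), so $y\in Q_{h+1}\cdots Q_nH_*X$ by induction.
\end{proof}

\section{A Bockstein spectral sequence}\label{sec:Bockstein}

Fix $r\geqslant n$ and write $I=I_{r+1}$. Filter $\MU$ by the
smash product over $\MU$ of the $r+1$ towers
\[
\cdots\xrightarrow{\;v_i\;}\Sigma^{2|v_i|}\MU
\xrightarrow{\;v_i\;}\Sigma^{|v_i|}\MU
\xrightarrow{\;v_i\;}\MU\qquad(0\leqslant i\leqslant r).
\]
This gives every $\MU$-module $Y$ a natural filtration $Y^{(s)}$
whose layers are wedges of suspensions of
$Y/I=Y\wedge_{\MU}\MU/I$; compare~\cite{BL}. Its spectral sequence
has
\begin{equation}\label{eq:SS}
\mathrm{E}_1=\pi_*(Y/I)[q_0,\ldots,q_r],\qquad
d_1=\sum_iq_i\beta_i,
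\end{equation}
where $\beta_i$ is the Bockstein for $v_i$. Multiplication by
$v_i$ lifts to a map raising filtration by~$1$, which we also call
$q_i$. If $\pi_*Y$ is bounded below and of finite type, then each
$Y/Y^{(s)}$ has finite homotopy groups and their limit is
$Y^\wedge_p$. So the spectral sequence converges to
$\pi_*Y^\wedge_p$.

An \emph{$r$-model} is an $\mathcal{E}_1$ algebra $U$ over $\MU$
such that $I_\infty U_*=IU_*$ and
\[
U_*=\Z_{(p)}[v_1,\ldots,v_r][z],
\]
where $z$ is a family of variables of positive even degrees,
with finitely many in each degree. For such a $U$ we put
\[
K=U/I,\qquad N=K_*=\F_p[z],
\]
and write $N_+$ for the augmentation ideal. Then $K$ is an
$\MU$-algebra, with a truncation map $\rho\colon K\to H$.

\begin{lem}\label{lem:K}
The spectrum $K$ is a wedge of suspensions of $H$. For any
spectrum $X$, the $N$-module $K_*X$ is free, and $\rho$ induces
$K_*X/N_+K_*X\cong H_*X$. The $\beta_i$ are $N$-linear and induce
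unit multiples of the $Q_i$ on $H_*X$.
\end{lem}
\begin{proof}
Every $v_m$ vanishes in $K_*$, so the unit extends over $\MU/v_m$.
Multiplying these extensions gives a unital map $\MU/I_\infty\to K$.
Its source is a wedge of suspensions of $H$, so there is a unital
map $H\to K$. Its multiples by the monomials in $z$ give an
equivalence from a wedge of suspensions of $H$ to $K$. This proves
the first two assertions.

The $\beta_i$ are $U$-linear, so $\rho\beta_i=\theta_i\rho$ for
some Steenrod operation $\theta_i$ of degree $2p^i-1$. On $\MU/I$
it is standard that $\rho\beta_i$ is a unit multiple of $Q_i\rho$.
The annihilator of $\rho\in H^*(\MU/I)$ is generated by the $Q_m$
with $m>r$, so it is zero in this degree. Hence $\theta_i$ is a
unit multiple of $Q_i$.
\end{proof}

We will apply this to two kinds of filtered $U$-module $Y$, each
with an associated integer $k$.
\begin{enumerate}
\item[(i)] $r=n$, $Y=U$ is an $n$-model, and $k=1$.
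\item[(ii)] $r=n+1$, $k\geqslant1$, and $Y=U/g$, where
\begin{equation}\label{eq:g}
U=\BP r\wedge_{\MU}\MU[b_\alpha],\qquad
g=v_r^k+\sum_\alpha b_\alpha v^\alpha.
\end{equation}
Here $v^\alpha$ runs over the monomials with $k$ factors in
$v_0,\ldots,v_r$ other than $v_r^k$, and
$|b_\alpha|=k|v_r|-|v^\alpha|>0$.
\end{enumerate}
In case (ii) we let $Y^{(s)}$ be the cofibre of
$\bar g=q_r^k+\sum b_\alpha q^\alpha\colon
\Sigma^{|g|}U^{(s-k)}\to U^{(s)}$, where $U^{(s)}=U$ for
$s\leqslant0$. As $\bar g$ is monic in $q_r$, the layers are again
wedges of suspensions of $K$. The spectral sequence for $Y\wedge X$
has $\mathrm{E}_1=K_*X[q_0,\ldots,q_r]/(\bar g)$ and converges as
before.

\begin{prop}\label{prop:ghost}
In both cases, for every $j\geqslant0$ the map
$Y\wedge F^{\wedge(j+k)}\to Y\wedge F^{\wedge j}$ is zero on
homotopy groups.
\end{prop}
\begin{proof}
Put $X=\overline T^{\wedge j}$ and consider the spectral sequence
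for $Y\wedge X$. Filter its $\mathrm{E}_1$-term by degree in $N$,
and in case (ii) filter further by powers of $q_r$, noting that
$\bar g\equiv q_r^k\bmod N_+$. This filtration is finite in each
topological degree. By Lemma~\ref{lem:K}, its quotients are sums
of copies of $C_0$, shifted evenly in topological degree and by
less than $k$ in cohomological degree.

By Lemma~\ref{lem:Koszul}(a), each quotient has the following
property: for $s\geqslant k$, $H^s$ is even and $q_0$ is injective
on it. This property passes to extensions of complexes, since the
connecting maps out of $H^s$ vanish for $s\geqslant k$ by parity.
So $\mathrm{E}_2^s$ is even and $q_0$-torsion free for
$s\geqslant k$.

In particular, every odd class of $\mathrm{E}_2$ is killed by
$q_0^k$. By induction on the page, no non-zero differential enters
or leaves the region $s\geqslant k$. As $q_0$ detects $p$, the
elements of $\pi_*(Y\wedge X)$ of filtration at least $k$ form a
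torsion free group.

Now $Y/Y^{(k)}$ has $k$ layers, each a wedge of suspensions of $H$
and hence a $T$-module. So its exponent is at most $k$, and the
image of $\pi_*(Y\wedge F^{\wedge k}\wedge X)$ in
$\pi_*(Y\wedge X)$ has filtration at least $k$. This image is
torsion because $F\to S$ is rationally null. Hence it is zero.
\end{proof}

\section{The universal example}\label{sec:Universal}

In this section we prove Theorem~\ref{thm:exponent}. Write
$I=I_{n+1}$, take variables $b_{m,i}$ of degree $|v_m|-|v_i|$ for
$0\leqslant i\leqslant n<m$, and put
\[
f_m=v_m-\sum_{i=0}^nb_{m,i}v_i,\qquad
U=\MU[b]/(f_m:m>n).
\]
The relations eliminate the generators $v_m$ with $m>n$, so $U$
is an $n$-model.

Let $R$ be as in the theorem. As an $\MU$-module, $U$ is the smash
product of the modules $\MU[b_{m,0},\ldots,b_{m,n}]/f_m$. Each is
the cofibre of a map of free modules, so an expression for $v_m$ as
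an element of $IR'_*$ determines a unital $\MU$-module map from it
to $R'$. Multiplying these gives a unital map $U\to R'\to R$. By
Lemma~\ref{lem:formal}(a), it remains to show that $\exp_TU=n+1$.

\subsection{The upper bound}

\begin{prop}\label{prop:splitting}
Let $X=\overline T^{\wedge j}$. There is a splitting of
$U$-modules $U\wedge X\simeq M\vee L$, where $L$ is a wedge of
suspensions of $K$, and $M_*$ has projective dimension at most $n$
over $U_*$.
\end{prop}
\begin{proof}
Put $\omega=Q_0\cdots Q_n$ and $d=\sum_{i=0}^n(|v_i|+1)$. The
$\MU$-dual of $\MU/I$ is $\Sigma^{-d}\MU/I$, so there is a natural
isomorphism
\begin{equation}\label{eq:dual}
[\Sigma^tK,U\wedge X]_U\cong K_{t+d}X.
\end{equation}
The map corresponding to $w$ sends $1\in K_*$ to an element of
$U_*X$ whose reduction in $K_*X$ is $\pm\beta_0\cdots\beta_nw$.

Choose elements $w\in K_*X$ for which the $\omega\rho(w)$ form a
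basis of $\omega H_*X$. They define a map $L\to U\wedge X$ from a
wedge of suspensions of $K$, of finite type. Choose classes in
$H^*X$ dual to this basis. Composing with a unital map $H\to K$
and extending $U$-linearly, we obtain $U\wedge X\to L$. On the
free $N$-module $L_*$ the composite is an isomorphism modulo $N_+$,
so it is an equivalence. Let $M$ be the complementary summand.

The $N$-module $\pi_*(M/I)$ is free, and its reduction $V$ modulo
$N_+$ is a summand of $H_*X$ closed under the $Q_i$. The summand
coming from $L$ contains $\omega H_*X$, so $V\cap\omega H_*X=0$.
By both parts of Lemma~\ref{lem:Koszul}, the cohomology $W$ of
$\F_p[q_0,\ldots,q_n]\otimes V$ is $q_0$-torsion free, and therefore
even, in all degrees $s\geqslant0$. In particular it is a free
$\F_p[q_0]$-module.

Filter \eqref{eq:SS} for $M$ by degree in $N$. By parity,
$\mathrm{E}_2=\mathrm{E}_\infty$ has associated graded
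$N\otimes W$, so it is free over $N[q_0]$. Lifting a basis shows
that $M_*$ is free over $\Z_{(p)}[z]$. Now $U_*$ is a polynomial
ring on $n$ variables over $\Z_{(p)}[z]$. So the Koszul complex of
the elements $v_i\otimes1-1\otimes v_i$ ($1\leqslant i\leqslant n$)
on $U_*\otimes_{\Z_{(p)}[z]}M_*$ is a free resolution of $M_*$ of
length~$n$.
\end{proof}

We recall the ghost lemma~\cite{Christensen}. If $M$ is a module
over an $\mathcal{E}_1$ ring spectrum and $M_*$ has projective
dimension at most $e$, then any composite of $e+1$ module maps
starting at $M$, each of them zero on homotopy groups, is null.

\begin{cor}\label{cor:upper}
We have $\exp_TU\leqslant n+1$.
\end{cor}
\begin{proof}
Split $U\wedge F^{\wedge(n+1)}$ using
Proposition~\ref{prop:splitting}. By Proposition~\ref{prop:ghost},
its map to $U$ is a composite of $n+1$ maps which are zero on
homotopy groups. So it is null on $M$. By the naturality
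of~\eqref{eq:dual}, its restriction to each summand of $L$ lies in
the image of $K_*(F^{\wedge(n+1)})\to K_*$. This image is zero
by Lemma~\ref{lem:K}.
\end{proof}

\begin{rem}\label{rem:forms}
So far we have only used that $T$ is a connective ring spectrum of
finite type with $\pi_0T=\Z_{(p)}$, and that $T\to H$ identifies
$H_*T$ with the subalgebra of Section~\ref{sec:Koszul}. So at $p=2$
the upper bound also holds for $T=k\mathrm{U}$ with $n=1$, and for
$T=\tmf_1(3)$ with $n=2$; see~\cite{LN} for the latter.
\end{rem}

\subsection{The lower bound}

The case $n=0$ is trivial, so let $n\geqslant1$. Take variables
$t_1,\ldots,t_{4n}$, put $t_0=1$, and consider the
$3n\times(n+1)$ matrix $\Phi$ over $\F_p[b,t]$ with entries
\[
\Phi_{m,j}=t_{m-j}^{p^j}+\sum_{i=n+1}^mb_{i,j}t_{m-i}^{p^i}
\qquad(n<m\leqslant4n,\;0\leqslant j\leqslant n).
\]

\begin{lem}\label{lem:rank}
There is a non-zero polynomial $\gamma\in\F_p[b]$ such that $\Phi$
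has rank at least $n$ at every field-valued point $(b,t)$ with
$\gamma(b)\neq0$.
\end{lem}
\begin{proof}
Consider the variety of triples $(\Pi,t,b)$ where $\Pi$ is a
$2$-plane in the kernel of $\Phi(b,t)$. The choices of $\Pi$ and
$t$ contribute $2(n-1)$ and $4n$ dimensions. Row $m$ of $\Phi$ is
$(b_{m,0},\ldots,b_{m,n})$ plus terms involving only $t$ and the
$b_{i,j}$ with $i<m$. So each of the $3n$ rows of $b$ in turn
contributes $n-1$ dimensions. The total is $3n(n+1)-2$, whereas
$b$ lies in an affine space of dimension $3n(n+1)$. Take $\gamma$
vanishing on the image of the projection to this space.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\exp_TU\geqslant n+1$.
\end{prop}
\begin{proof}
Let $J=(v_0^{n+1},\ldots,v_n^{n+1})$ and consider the ring spectrum
$Z=\MU[b]/(f_m,J)$, where $m$ runs over all $m>n$. It has
$Z_*=U_*/J$ and receives a unital map from $U$. The commutative ring
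\[
A=T_*(\MU[b])/(f_m,J)
\]
maps to $T_*Z$. In $A$ we let $v_i$ denote the elements coming
from $\MU[b]$. The ideal $I_\infty A=IA$ is nilpotent.

The right unit formula~\cite[theorem~A2.2.5]{Ravenel} gives
$\eta_R(v_m)\equiv\sum_{i=0}^mv_it_{m-i}^{p^i}\bmod I_\infty^2$
in $BP_*BP$. Since $v_m=0$ in $T_*$ for $m>n$, there are elements
$t_j\in A$ with
\[
\sum_{i=0}^mv_it_{m-i}^{p^i}\in I^2A\qquad(m>n).
\]
Substituting the relations $f_i=0$, we see that the rows of $\Phi$
are relations among the generators $v_0,\ldots,v_n$ of $IA/I^2A$.

Lift $\gamma$ to $\Z_{(p)}[b]$ and let $\mathfrak q$ be a prime of
$A$ not containing it. By Lemma~\ref{lem:rank} and Nakayama's
lemma, $IA_{\mathfrak q}$ is generated by a single $v_j$. So
$v_0v_1\cdots v_n$ is a multiple of $v_j^{n+1}=0$ in
$A_{\mathfrak q}$. Hence a power of $\gamma$ annihilates
$v_0\cdots v_n$ in $A$, and so does each homogeneous component of
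this power. Choose such a component $\gamma'$ which is non-zero
modulo~$p$.

Then $c=\gamma'v_0\cdots v_n\in Z_*$ maps to zero in $T_*Z$,
whereas $c^n\neq0$ in $U_*/J$. By Lemma~\ref{lem:formal},
$\exp_TU\geqslant\exp_TZ>n$.
\end{proof}

This completes the proof of Theorem~\ref{thm:exponent}.

\section{Integral dependence}\label{sec:Integral}

We now prove the two halves of Theorem~\ref{thm:criterion}.

\begin{prop}\label{prop:sufficient}
Let $R$ be an oriented ring for which $I_\infty R_*$ is finitely
generated and every $v_m$ is integral over $I_{n+1}R_*$. Then $R$
is $\BP n$-nilpotent.
\end{prop}
\begin{proof}
For large $r$ we have $I_\infty R_*=I_{r+1}R_*$, so $R$ is
$\BP r$-nilpotent by Theorem~\ref{thm:exponent}. We show that if
$r>n$ and $R$ is $\BP r$-nilpotent, then it is
$\BP{r-1}$-nilpotent.

The element $v_r$ is integral over $I_rR'_*$. A homogeneous equation
of integral dependence is a specialisation of the equation $g=0$
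of~\eqref{eq:g}, for some $k$. It gives a unital $\MU$-module map
$\MU[b_\alpha]/g\to R'$. Smashing with $\BP r$ over $\MU$ we obtain
a unital map
\[
Y=U/g\longrightarrow\BP r\wedge R,
\]
with $U$ as in~\eqref{eq:g}.

Here $U_*$ is a polynomial ring over $\Z_{(p)}$ on finitely many
variables, so it has finite global dimension $e$. Apply case~(ii)
of Proposition~\ref{prop:ghost} with $r-1$ in place of $n$. The
ghost lemma in $U$-modules then gives
$\exp_{\BP{r-1}}Y\leqslant k(e+1)$. By Lemma~\ref{lem:formal}(a),
$\BP r\wedge R$ is $\BP{r-1}$-nilpotent. Being $\BP r$-nilpotent,
$R$ lies in the thick $\wedge$-ideal generated by $\BP r\wedge R$,
and the result follows.
\end{proof}

\begin{prop}\label{prop:necessary}
Let $R$ be a $\BP n$-nilpotent oriented ring with $R_*$ Noetherian.
Then every $v_m$ is integral over $I_{n+1}R_*$.
\end{prop}
\begin{proof}
Let $e=\exp_TR$ and fix $m>n$. Take variables $w$ of degree $0$ and
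$s_i$ of degree $|v_i|-|v_m|$ for $0\leqslant i\leqslant n$, and put
\[
\Lambda=\MU[w,s_0,\ldots,s_n],\qquad
Z=\Lambda/(v_i-ws_iv_m:0\leqslant i\leqslant n),\qquad
Z_l=Z/w^l.
\]
We give $Z_l$ the structure of a $\Lambda$-algebra. By invariance
of the ideals $I_k$, we have $v_m=\sum_{i\leqslant n}a_iv_i$ in
$T_*\Lambda$. With $a=\sum a_is_i$, in the image of this
commutative ring in $T_*Z_l$ we find
\[
v_m=wav_m=(wa)^lv_m=0.
\]
By Lemma~\ref{lem:formal}(b), $v_m^e$ maps to zero in $R_*Z_l$.
So $y=v_m^e\cdot1\in R_*Z$ is divisible by $w^l$ for every $l$.

Let $B$ be the even part of $R_*\Lambda=R'_*[w,s]$. It is a
polynomial ring over the Noetherian ring $R_{\mathrm{ev}}$, hence
coherent, and $R_*\Lambda$ is a finitely presented $B$-module.
The cofibre sequences defining $Z$ show that $R_*Z$ is also finitely
presented. So it is extended from a finite module containing $y$
over a polynomial subring on finitely many variables, including
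$w$. Krull's intersection theorem over this subring gives $c\in B$
with $(1+wc)y=0$.

After inverting $wv_m$, the relations defining $Z$ form a regular
sequence which eliminates the $s_i$. Thus
\[
(R_*Z)[(wv_m)^{-1}]=R'_*[v_m^{-1}][w^{\pm1}],
\qquad s_i=v_i/(wv_m),
\]
and $1+wc=0$ in this ring. Write $c=\sum c_{\alpha,j}s^\alpha w^j$
with $c_{\alpha,j}\in R'_*$. Taking the coefficient of $w^0$ gives
\[
1+\sum_{|\alpha|\geqslant1}c_{\alpha,|\alpha|-1}\,
\frac{v_0^{\alpha_0}\cdots v_n^{\alpha_n}}{v_m^{|\alpha|}}=0
\quad\text{in $R'_*[v_m^{-1}]$},
\]
where $|\alpha|=\alpha_0+\cdots+\alpha_n$. Multiplication by a large
power of $v_m$ yields an equation of integral dependence in $R'_*$,
and hence one in $R_*$.
\end{proof}

\begin{rem}
The ring spectrum $\BP{n+1}[s]/(v_{n+1}^2-ps)$ is $K(m)$-acyclic
for all $m>n$. However it is not $\BP n$-nilpotent. Indeed, its
homotopy maps to $\Z_{(p)}[\sqrt p]$ by sending $v_1,\ldots,v_n$
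to~$0$, $s$ to~$1$ and $v_{n+1}$ to~$\sqrt p$, which is not integral
over $(p)$. On the other hand, $\BP{n+1}[s]/(v_{n+1}^2-p^2s)$ is
$\BP n$-nilpotent.
\end{rem}

\section{Some examples}\label{sec:Examples}

\subsection{Even \Einfty ring spectra}

Power operations reduce the hypothesis of
Theorem~\ref{thm:exponent} to a single relation. The argument is a
variant of Hahn's in~\cite{Hahn}.

\begin{thm}\label{thm:Einfty}
Let $R$ be an \Einfty ring spectrum with homotopy in even degrees.
If $v_{n+1}\in I_{n+1}R_*$, then $\exp_{\BP n}R\leqslant n+1$.
\end{thm}
\begin{proof}
Replacing $R$ by $R'$, we may assume that it is an even \Einfty
algebra over $\MU$. It suffices to show, for $k\geqslant1$, that
$v_k\in I_kR_*$ implies $v_{k+1}\in I_{k+1}R_*$.

Let $G$ be the formal group law and write $[p]_G(y)=\sum a_jy^j$.
Then $I_k=(a_j:j<p^k)$ and $a_{p^k}\equiv v_k\bmod I_k$. The total
power operation for the cyclic group of order $p$, taken modulo
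transfers, is a ring homomorphism
\[
P\colon R_*\longrightarrow R_*[[z]]/([p]_G(z)/z).
\]
Its value on the orientation class is
$f(y)=\prod_{i=0}^{p-1}(y+_G[i]_G(z))$, which is therefore a
homomorphism $G\to P_*G$; see~\cite{Quillen}
and~\cite[chapter~VIII]{BMMS}.

We work in the quotient ring $(R_*/I_{k+1})[z]/(z^p)$, which has
characteristic $p$. There $[p]_{P_*G}(y)$ is a series in $y^p$.
Also $f(y)\equiv y^p\bmod z$, so $f(y)^p=y^{p^2}$. The identity
$[p]_{P_*G}(f(y))=f([p]_G(y))$ becomes
\[
\sum_jP(a_j)y^{pj}
=(p-1)!\,z^{p-1}v_{k+1}\,y^{p^{k+1}}+\text{higher powers of $y$}.
\]
Thus $P(a_j)=0$ for $j<p^k$. Since $a_{p^k}\in I_kR_*$, we also have
$P(a_{p^k})=0$. Hence $z^{p-1}v_{k+1}=0$, as required.
\end{proof}

\begin{cor}
Let $p=2$ and $r=1,2,3$. An even \Einfty ring spectrum $R$ which
receives a unital map from $Mj_r$ is a retract of a spectrum with
an $r$-step filtration by modules over $H\Z$, $k\O$ or $\tmf$
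respectively.
\end{cor}
\begin{proof}
By~\cite[sections~1 and~2]{Baker}, the lowest odd cell of $Mj_r$
has dimension $2^{r+1}-1$ and is detected by $Q_r$ on the bottom
class. In the $\MU$-homology of the skeleton below it, its attaching
map is a combination of the cells with coefficients in $I_\infty$.
The coefficient of the bottom cell is congruent to $v_r$ modulo
$I_r$, and the others lie in $I_r$ for degree reasons. Mapping this
relation to $R_*$ gives $v_r\in I_rR_*$. Now use
Theorem~\ref{thm:Einfty} and Remark~\ref{rem:forms}.
\end{proof}

\subsection{Ring spectra of finite fp-type}

Hahn and Wilson conjectured that every spectrum of fp-type $n$ lies
in the thick subcategory generated by $\BP n^\wedge_p$. This was
proved for $n=1$ by Lee \& Pstr\k{a}gowski~\cite{LP}, while
counterexamples for $n=2$ are given in~\cite{OAI}. For complex
oriented ring spectra, the version with the thick $\wedge$-ideal
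holds at all heights, in the following form.

\begin{cor}
Let $R$ be an oriented ring such that $R_0$ is Noetherian and
$R_*$ is a finitely generated $R_0[v_1,\ldots,v_n]$-module. Then
$R$ is $\BP n$-nilpotent.
\end{cor}
\begin{proof}
For $m>n$ there is a homogeneous equation
$v_m^k+a_1v_m^{k-1}+\cdots+a_k=0$ with
$a_j\in R_0[v_1,\ldots,v_n]$. As $|a_j|=j|v_m|>j|v_n|$, we have
$a_j\in I_{n+1}^jR_*$. So Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{The Thom spectra $M\O\langle k\rangle$}

Let $p=2$, and let $M\O\langle k\rangle$ be the Thom spectrum over
the $(k-1)$-connected cover of $B\O$. The next result should be
compared with Hovey's bounds on the Bousfield classes of these
spectra~\cite{Hovey}.

\begin{prop}
For every $n\geqslant0$,
\[
\exp_{\BP n}(\MU\wedge M\O\langle2n+2\rangle)\leqslant n+1.
\]
\end{prop}
\begin{proof}
Let $R$ be this ring spectrum. The virtual bundle
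$\xi=\prod_{i=0}^n(L_i-1)$ over $(\mathbb{CP}^\infty)^{n+1}$ is pulled
back from the smash product, which is $(2n+1)$-connected. So its
realification has a canonical lift to $B\O\langle2n+2\rangle$. The
resulting Thom class $u$ is invariant under complex conjugation,
because realification is. Write $u=h(y_0,\ldots,y_n)u_{\mathbb C}$,
where $u_{\mathbb C}$ is the Thom class coming from $\MU$ and
$h\in R_*[[y_0,\ldots,y_n]]$ is a unit.

Put $\bar y=[-1](y)$. For $\emptyset\neq\sigma\subseteq\{0,\ldots,n\}$,
let $y_\sigma$ be the formal sum of the $y_i$ with $i\in\sigma$.
Invariance of $u$ says that
\[
h(y_0,\ldots,y_n)=h(\bar y_0,\ldots,\bar y_n)
\prod_\sigma(-\bar y_\sigma/y_\sigma)^{\pm1}.
\]
Let $m>n$ and work modulo $I_m$, where
$\bar y=y+v_my^{2^m}+\cdots$. The two values of $h$ agree below
degree $2^m$ in the $y_i$. So the terms of degree $2^m-1$ give
\[
v_m\sum_\sigma\Bigl(\sum_{i\in\sigma}y_i\Bigr)^{2^m-1}=0.
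\]
The monomial $y_0y_1^2\cdots y_{n-1}^{2^{n-1}}y_n^{2^m-2^n}$
occurs only for $\sigma=\{0,\ldots,n\}$, and its coefficient is odd.
Hence $v_m\in I_mR_*$ for all $m>n$, and
Theorem~\ref{thm:exponent} applies.
\end{proof}

For example, $M\String=M\O\langle6\rangle$ is $\tmf$-nilpotent.
Indeed, by Hovey \& Ravenel~\cite{HR} there is a non-trivial finite
even spectrum $Z$ for which $\MU\langle6\rangle\wedge Z$ is a wedge
of suspensions of $BP$. Since $M\String$ is an
$\MU\langle6\rangle$-module, the thick subcategory theorem puts it
in the thick $\wedge$-ideal generated by $\MU\wedge M\String$. The
latter is $\tmf_1(3)$-nilpotent by Remark~\ref{rem:forms}.

\section{Speculation}

The example of Proposition~\ref{prop:lower} is only constructed as
an $\mathcal{E}_1$ algebra. Power operations impose relations among
the coefficients $b_{m,i}$, and we have not determined the best
bound in Theorem~\ref{thm:Einfty}. We also do not know whether
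evenness can be dropped from that theorem for complex orientable
ring spectra. The natural test cases are $\MU\wedge Mj_2$ and
$\MU\wedge Mj_3$. Finally, a $2$-local analogue for $M\String$ of
the Anderson-Brown-Peterson splitting would require the finite
number $\exp_{\tmf}M\String$ to equal~$1$. The sharpness of
Theorem~\ref{thm:exponent} suggests that a proof of this would need
more than the relations $v_m\in I_3$.

\end{document}
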